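\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cusp}{\mathcal X}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}

\title[Finite stature and virtual specialness]{A short proof of virtual
specialness for graphs of cube complexes with finite stature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Wise proved that a compact graph of nonpositively curved cube
complexes with word-hyperbolic vertex groups is virtually special exactly when
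its fundamental group has finite stature. We give a short proof, in which
graded cubical small cancellation is replaced by a shortening argument for
Dehn fillings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from a finiteness condition due to Huang and Wise
\cite{HuangWiseSeparability}.

\begin{definition}[Finite stature]\label{def:stature}
A group $G$ has \emph{finite stature} with respect to a collection $\Omega$ of
subgroups if the following holds for every $H\in\Omega$. As $C$ ranges over
all intersections, finite or not, of conjugates of members of $\Omega$, the
infinite groups among the $H\cap C$ form finitely many $H$-conjugacy classes.
\end{definition}

\begin{definition}\label{def:graph}
Assign connected nonpositively curved cube complexes $X_v$ and $X_e$ to the
vertices and edges of a connected graph. For each end $v$ of each edge $e$,
choose a local-isometry $X_e\to X_v$, called an \emph{attaching map}. Gluing
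the two ends of each $X_e\times[0,1]$ to the vertex spaces by these maps gives
a nonpositively curved cube complex $X$. We say that $X$ \emph{splits as a
graph of nonpositively curved cube complexes}. The \emph{collared vertex
space} $X_v^+$ is the union of $X_v$ with the mapping cylinders of all the
attaching maps into $X_v$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of
\cite{HuangWiseSpecial}.

\begin{thm}[Huang--Wise]\label{thm:main}
Let $X$ be a compact graph of nonpositively curved cube complexes in which
every $\pi_1X_v$ is word-hyperbolic. Then $X$ is virtually special if and only
if $\pi_1X$ has finite stature with respect to its vertex groups.
\end{thm}

For applications see \cite{LiCyclonormal,LiDouble}. Huang and Wise conjecture
that the theorem also holds for arbitrary virtually special vertex spaces. We
make no progress on that question.

The hard direction is the passage from finite stature to virtual specialness.
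By a criterion of Haglund and Wise \cite{HaglundWiseCoxeter}, it comes down to
the following statement.

\begin{prop}[cf.\ Proposition~\ref{prop:cover}]\label{prop:intro}
Let $X$ be as in Theorem~\ref{thm:main}, with $\pi_1X$ of finite stature. Then
$X$ has a finite cover in which every collared vertex space satisfies:
\begin{enumerate}
\item it is special;
\item any two crossing hyperplanes have connected intersection;
\item any three pairwise crossing hyperplanes have a common point.
\end{enumerate}
\end{prop}

For a single complex, covers with connected intersections were studied in
\cite{HaglundWiseAmalgams,Shepherd}. The difficulty here is that the covers of
the vertex spaces must agree along the edge spaces.

The proof in \cite{HuangWiseSpecial} has two layers. The first is the depth
reducing quotient of \cite{HuangWiseSeparability}, which is built from the
malnormal special quotient theorem, cubical small cancellation, and an analysis
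of subtrees of the Bass--Serre tree. The second is an induction with seven
hypotheses. It realizes a whole sequence of these quotients by one graded
$C'(\frac1{24})$ cubical presentation, whose cones then have the required
intersection properties.

We keep the plan of Huang and Wise: adjoin the hyperplane stabilizers to the
edge groups, kill deep subgroups of the smallest intersections, and repeat. The
second layer disappears because (2) and (3) follow once cycles of length at
most three lift from a quotient of the crossing graph. That property survives
composition of quotients, so each quotient can be treated on its own. The first
layer is replaced by Proposition~\ref{prop:step}, which we prove directly by
shortening geodesics. No result of
\cite{HuangWiseSeparability,HuangWiseSpecial} is used. Like the original, the
proof relies on Agol's theorem, the malnormal special quotient theorem, and the
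Haglund--Wise criterion. Beyond these, it needs only standard hyperbolic
geometry and the Greendlinger lemma for Dehn fillings.

Several of the arguments have clear antecedents. Lifting polygons with the
Greendlinger lemma, through successive fillings, is a method of Groves and
Manning \cite[Sec~6]{GrovesManningImproper}. Parts (2) and (3) of
Proposition~\ref{prop:step} are versions of \cite[Prop~4.3 and~4.4]{AGM09}.
Part (4) is an analogue of \cite[Lem~12.10]{WiseHierarchy} and of the height
reduction in \cite{AGM09}. We obtain these three parts together from
Lemma~\ref{lem:reduced}. The easy direction of Theorem~\ref{thm:main} is a
compressed form of the projection argument in \cite{HuangWiseSpecial}; compare
also the factor systems of \cite{BHS}.

\section{Preliminaries}

\subsection{Cube complexes}\label{subsec:cube}
We refer to \cite{HaglundWiseSpecial} and \cite[Sec~2]{BHS} for the basic
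theory. Distances in a CAT(0) cube complex are measured in the $1$-skeleton.
Two crossing hyperplanes have connected intersection, and three pairwise
crossing hyperplanes have a common point. The nearest point projection onto a
convex subcomplex is $1$-Lipschitz on $0$-cubes. We also need the following
standard description of closest points.

\begin{lem}\label{lem:bridge}
Let $\beta$ be a shortest path between convex subcomplexes $Y_1$ and $Y_2$ of a
CAT(0) cube complex. Let $y,y'$ be $0$-cubes of $Y_1$ at distance $|\beta|$
from $Y_2$. Then each hyperplane separating $y$ from $y'$ crosses $Y_1$, $Y_2$,
and every hyperplane dual to $\beta$.
\end{lem}

Suppose the hyperplanes of a nonpositively curved cube complex are embedded and
two-sided. The \emph{label} of a directed $1$-cube is its dual hyperplane
together with the direction in which it is crossed. The complex is
\emph{special} if in addition:
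\begin{itemize}
\item[(S1)] distinct directed $1$-cubes with a common initial $0$-cube have
distinct labels;
\item[(S2)] two directed $1$-cubes with a common initial $0$-cube form the
corner of a square whenever their dual hyperplanes cross.
\end{itemize}
A complex that maps to a special complex by a local-isometry is special. In
particular, specialness passes to covers. A complex is \emph{virtually special}
if some finite cover is special. A group is \emph{virtually compact special} if
some finite index subgroup is the fundamental group of a compact special
complex. Such groups are residually finite.

\begin{thm}[{\cite[Thm~1.1]{Agol}}]\label{thm:agol}
A compact nonpositively curved cube complex with word-hyperbolic fundamental
group is virtually special.
\end{thm}

\subsection{Quasiconvex subgroups}
Let $V$ be word-hyperbolic. It has finitely many conjugacy classes of finite
subgroups. A subgroup is quasiconvex exactly when it is finitely generated and
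undistorted, and it is then word-hyperbolic. The intersection of two
quasiconvex subgroups is quasiconvex. The next lemma collects well-known
consequences of \cite{GMRS}.

\begin{lem}\label{lem:height}
Let $\cS$ be a union of finitely many conjugacy classes of quasiconvex
subgroups of $V$.
\begin{enumerate}
\item There is $h$ such that no infinite subgroup lies in more than $h$ members
of $\cS$. Each infinite member has finite index in its normalizer.
\item If $P\le V$ is quasiconvex, the infinite subgroups $P\cap S$ with
$S\in\cS$ form finitely many $P$-conjugacy classes.
\item The infinite subgroups that are intersections of members of $\cS$ form
finitely many conjugacy classes.
\end{enumerate}
\end{lem}

Indeed, (1) is finiteness of height. Part (2) holds because, for fixed $S$, a
coset $gS$ with $P\cap gSg^{-1}$ infinite passes uniformly close to $P$. Part
(3) follows by applying (2) at most $h$ times.

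\subsection{Dehn filling}\label{subsec:filling}
Let $M_1,\dots,M_s$ be infinite quasiconvex subgroups of $V$ that are
\emph{almost malnormal}: the group $gM_ig^{-1}\cap M_j$ is finite unless $i=j$
and $g\in M_i$. Then $V$ is hyperbolic relative to these subgroups
\cite[Thm~7.11]{Bowditch}. We allow $M_1=V$, in which case the results below
are elementary.

Let $(\cusp,d)$ be the \emph{cusped space} of \cite{GrovesManningFilling}. This
is a locally finite graph with a $V$-action, obtained from a Cayley graph of
$V$ by attaching a horoball $A$ along each coset $gM_i$. We have
$\stab(A)=gM_ig^{-1}$, and we regard $V$ as a subset of $\cusp$. The
\emph{depth} of a point is its distance from the Cayley graph. Choose an
integer $\delta\ge1$ such that geodesic triangles in $\cusp$ are $\delta$-slim.
Each side of a geodesic quadrilateral then lies in the $2\delta$-neighborhood
of the other three.

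Quasiconvex subgroups of $V$ are relatively quasiconvex
\cite[Thm~1.5]{Hruska}. Part (1) below is condition (QC-3) of \cite{Hruska},
and part (2) is \cite[Prop~A.6]{ManningMartinez}.

\begin{lem}\label{lem:penetration}
For each quasiconvex $Q\le V$ there is $\sigma$ such that every geodesic
$\gamma$ of $\cusp$ with endpoints in $Q$ satisfies:
\begin{enumerate}
\item each point of $\gamma$ of depth at most $2\delta$ is within $\sigma$ of
$Q$;
\item if $\gamma$ reaches depth $\sigma$ in a horoball $A$, then
$Q\cap\stab(A)$ is infinite.
\end{enumerate}
\end{lem}

Given normal subgroups $K_i\trianglelefteq M_i$, let
$K=\nclose{K_1,\dots,K_s}$. Put $K_A=gK_ig^{-1}$ when $A$ is attached along
$gM_i$. The following is the Greendlinger lemma of
\cite[Thm~6.7]{GrovesManningImproper}; see also \cite[Lem~2.26]{GMS}.

\begin{thm}\label{thm:greendlinger}
For each integer $C>\delta$ there is a finite set $B\subset V\smallsetminus\{1\}$
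such that the following holds whenever every $K_i$ is disjoint from $B$. Let
$u\ne w$ be elements of $V$ with $Ku=Kw$. Then every geodesic $[u,w]$ has a
subsegment $[a,b]$ lying at depth at least $C$ in some horoball $A$, such that
\[
d(ra,b)<d(a,b)-C\qquad\text{for some } r\in K_A .
\]
In particular $d(ru,w)<d(u,w)$.
\end{thm}

The cited statement places $a$ and $b$ at depth at least $C$ and takes $r$ in
$K\cap\stab(A)$. Our wording follows, since the part of $A$ at depth at least
$C$ is convex \cite[Lem~3.26]{GrovesManningFilling}, and $K\cap\stab(A)=K_A$
once $B$ is large \cite[Thm~1.1]{Osin}.

Finally, we record the malnormal special quotient theorem
\cite[Thm~12.2]{WiseHierarchy}, \cite[Cor~2.8]{AGM16}.

\begin{thm}\label{thm:msqt}
Suppose $V$ is also virtually compact special. There are finite index subgroups
$\dot M_i\le M_i$ such that $V/K$ is word-hyperbolic and virtually compact
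special whenever each $K_i$ is a finite index subgroup of $\dot M_i$ that is
normal in $M_i$.
\end{thm}

\section{Stature and closed families}

We first recast finite stature in a form that is easy to carry through
quotients.

\begin{definition}[Closed families]
A \emph{closed family} in a word-hyperbolic group $V$ is a union $\PP$ of
finitely many conjugacy classes of quasiconvex subgroups that contains $V$,
contains every finite subgroup, and is closed under pairwise intersection. Its
\emph{complexity} is the number of conjugacy classes of infinite members. A
member is \emph{lowest} if it is minimal among the infinite members.
\end{definition}

If $V$ is infinite, then lowest members exist by Lemma~\ref{lem:height}.(1).

Consider a finite graph of word-hyperbolic groups $V_v$. A directed edge $e$
from $v$ to $w$ gives a subgroup $E_e\le V_v$ and an isomorphism
$\alpha_e:E_e\to E_{\bar e}\le V_w$. Here $\bar e$ is the reverse of $e$, and
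$\alpha_{\bar e}=\alpha_e^{-1}$.

\begin{definition}[Closed systems]
A \emph{closed system} is a choice of closed family $\PP_v$ in each $V_v$ with
the following property. For each directed edge $e$ from $v$ to $w$, we have
$E_e\in\PP_v$, and $\alpha_e$ sends every member of $\PP_v$ contained in $E_e$
to a member of $\PP_w$.
\end{definition}

Let $X$ be as in Theorem~\ref{thm:main}, let $G=\pi_1X$, and let $T$ be the
Bass--Serre tree. For a vertex $w$ of $T$, write $G_w$ for its stabilizer and
$\widetilde X_w\subset\widetilde X$ for the convex subcomplex over it. The
union $\widetilde X_w^+$ of $\widetilde X_w$ with the adjacent thickened edge
spaces is the universal cover of a collared vertex space. We identify each
vertex $v$ of the underlying graph with a lift to $T$, so that $V_v=G_v$.

\begin{prop}\label{prop:system}
If $G$ has finite stature, then its graph of groups has a closed system in
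which $\PP_v$ contains the $G_v$-stabilizer of every hyperplane of
$\widetilde X_v^+$.
\end{prop}

The hyperplane stabilizers are controlled by the next lemma. Its proof is the
usual pigeonhole argument for centralizers in CAT(0) groups.

\begin{lem}\label{lem:centralizer}
Let $P\le G$ be finitely generated. Then the centralizer of $P$ has finitely
many orbits on the set of vertices of $T$ fixed by $P$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_m$ generate $P$, and fix a $0$-cube $x$ of $\widetilde X$. If
$P$ fixes $w$, let $x_w$ be the projection of $x$ to $\widetilde X_w$. The
projection is $P$-equivariant and $1$-Lipschitz, so $s_j$ moves $x_w$ no
farther than it moves $x$. Hence the tuples $(x_w,s_1x_w,\dots,s_mx_w)$ lie in
finitely many $G$-orbits. Suppose $g$ sends the tuple of $w$ to that of $w'$.
Then $gw=w'$ and $gs_jx_w=s_jgx_w$ for all $j$. Since $G$ acts freely on
$\widetilde X$, the element $g$ centralizes $P$.
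\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Let $\cS_w$ consist of $G_w$ and the $G_w$-stabilizers of the hyperplanes of
$\widetilde X_w^+$. These subgroups are quasiconvex in $G_w$, form finitely
many conjugacy classes, and include the stabilizers of the edges at $w$. Let
$\PP$ consist of the trivial group and all finite intersections of members of
$\bigcup_w\cS_w$. Let $\PP_v$ be the set of members of $\PP$ contained in
$G_v$. The group $G$ is torsion-free, $\PP$ is invariant under conjugation, and
each $\alpha_e$ is induced by a conjugation in $G$. So only quasiconvexity and
the finiteness of the number of classes need to be checked.

Let $S$ be quasiconvex in $G_w$, and let $e$ join $w$ to $w'$. Then
$S\cap G_{w'}=S\cap\stab(e)$ is quasiconvex in $\stab(e)$, hence in $G_{w'}$.
Moving along the path from $w$ to $v$, we see that $S\cap G_v$ is quasiconvex
in $G_v$. Thus every member of $\PP_v$ is quasiconvex.

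Now let $R=S_1\cap\dots\cap S_k\le G_v$ be infinite, with $S_i\in\cS_{w_i}$.
Then $R=\bigcap_i(P\cap S_i)$, where $P=G_v\cap G_{w_1}\cap\dots\cap G_{w_k}$.
Finite stature leaves finitely many choices for $P$ up to conjugacy in $G_v$,
so we may fix $P$. It is quasiconvex in each $G_w$ containing it.

Consider the infinite groups $P\cap S$, where $S\in\cS_w$ and $P$ fixes $w$.
Conjugating $S$ by the centralizer of $P$ does not change $P\cap S$. So by
Lemma~\ref{lem:centralizer}, finitely many $w$ account for all these groups. By
Lemma~\ref{lem:height}.(2) they form finitely many $P$-conjugacy classes of
quasiconvex subgroups of $P$. Lemma~\ref{lem:height}.(3), applied in $P$, now
leaves finitely many classes for $R$.
\end{proof}

\section{The complexity reducing quotient}

This section proves Theorem~\ref{thm:compatible}, which supplies the compatible
covers.

\begin{definition}
A group $N$ acting on a directed graph $\Delta$ \emph{lifts short cycles} if
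every closed directed path of length at most three in $N\backslash\Delta$ is
the image of a closed directed path in $\Delta$. If $\PP$ is a closed family in
$V$, a \emph{$\PP$-graph} is a directed graph on which $V$ acts with finitely
many orbits of edges and with all vertex stabilizers in $\PP$.
\end{definition}

\begin{thm}\label{thm:compatible}
Let $\{\PP_v\}$ be a closed system for a finite graph of word-hyperbolic,
virtually compact special groups $V_v$. For each $v$, choose a finite index
subgroup $V_v^0\le V_v$ and a $\PP_v$-graph $\Delta_v$. Then there are finite
index normal subgroups $N_v\trianglelefteq V_v$ such that:
\begin{enumerate}
\item $N_v\le V_v^0$;
\item $N_v$ lifts short cycles in $\Delta_v$;
\item $\alpha_e(N_v\cap E_e)=N_w\cap E_{\bar e}$ for each edge $e$ from $v$ to
$w$.
\end{enumerate}
\end{thm}

The inductive step involves only one group at a time. For a finitely generated
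group $P$, let $P^{[n]}$ be the intersection of its subgroups of index at most
$n$. This is a characteristic subgroup of finite index.

\begin{prop}\label{prop:step}
Let $\PP$ be a closed family in a word-hyperbolic, virtually compact special
group $V$, and let $\Delta$ be a $\PP$-graph. For $Q\in\PP$ put
\[
K_Q=\bigl\langle\, P^{[n]} : P\le Q \text{ is a lowest member of } \PP\,\bigr\rangle .
\]
Let $K=K_V$, and let bars denote images in $\bar V=V/K$. The following hold for
all sufficiently large $n$.
\begin{enumerate}
\item $\bar V$ is word-hyperbolic and virtually compact special.
\item $K\cap Q=K_Q$ for each $Q\in\PP$.
\item $\bar Q$ is quasiconvex in $\bar V$ for each $Q\in\PP$.
\item If $P,Q\in\PP$ and $\bar P\cap\bar Q$ is infinite, then
$\bar P\cap\bar Q=\bar R$ for some $R\in\PP$ with $R\le P$.
\item $K$ lifts short cycles in $\Delta$.
\end{enumerate}
\end{prop}

\subsection{Setting up}
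We may assume $V$ is infinite, as otherwise $K=1$. Let $P_1,\dots,P_s$
represent the conjugacy classes of lowest members, and let $M_i$ be the
normalizer of $P_i$. Then $[M_i:P_i]<\infty$ by Lemma~\ref{lem:height}.(1).
Distinct lowest members have finite intersection, so $M_1,\dots,M_s$ are almost
malnormal.

We use the notation of Section~\ref{subsec:filling} with $K_i=P_i^{[n]}$. The
two meanings of $K$ agree. For large $n$, the group $K_i$ lies in any given
finite index subgroup of $M_i$. By residual finiteness, it also misses any
given finite subset of $V\smallsetminus\{1\}$. So
Proposition~\ref{prop:step}.(1) follows from Theorem~\ref{thm:msqt}, and
Theorem~\ref{thm:greendlinger} is available for any $C$ chosen independently of
$n$. A member of $\PP$ that meets a lowest member in an infinite group contains
it. Hence, for each $Q\in\PP$ and each horoball $A$,
\begin{equation}\label{eq:full}
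Q\cap\stab(A)\text{ is infinite}\quad\Longrightarrow\quad K_A\le K_Q .
\end{equation}

Let $\QQ_0$ be a set of representatives of the conjugacy classes in $\PP$, and
let $\sigma_0$ satisfy Lemma~\ref{lem:penetration} for all its members. The set
\[
\QQ=\{\,hQh^{-1} : Q\in\QQ_0,\ h\in V,\ d(1,h)\le2\sigma_0+4\delta\,\}
\]
is finite and contains $\QQ_0$. Let $\sigma$ satisfy
Lemma~\ref{lem:penetration} for all members of $\QQ$, and fix an integer
$C>\sigma+8\delta$. These choices do not involve $n$. Now take $n$ large enough
for Theorem~\ref{thm:greendlinger}.

\subsection{Reduced geodesics}
Call a geodesic $[x,y]$ in $\cusp$ \emph{reduced} if $d(kx,y)\ge d(x,y)$ for
all $k\in K$. Reverses, subsegments and $V$-translates of reduced geodesics are
reduced. If $w\in V$ is an element of $Kw$ closest to $1$, then $[1,w]$ is
reduced.

Each $K_i$ has finite index in $M_i$. So there is $L\ge1$, depending on $n$,
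such that any two points of a coset $gM_i$ have $K$-orbits at distance at most
$L$. It follows that consecutive points of $V$ along a reduced geodesic are at
most $L$ apart.

\begin{lem}\label{lem:reduced}
Let $Q\in\QQ$, and let $[1,w]$ be reduced with $w\in V$. Let $u_0$ be any
element of $Kw$ closest to $Q$, and put $D=d(u_0,Q)$. Then
$d(w,Q)\le2D+8\delta$. If $D=0$, then $w\in K_Qu_0\subset Q$.
\end{lem}

\begin{proof}
Choose $u\in K_Qu_0$ as close as possible to $w$. Since $K_Q\le Q$, there is
$q\in Q$ with $d(q,u)=D$. The geodesic $[q,u]$ is reduced by the minimality of
$D$. If $u=w$, both claims hold.

Suppose $u\ne w$, and let $[a,b]\subset[u,w]$, $A$ and $r$ be given by
Theorem~\ref{thm:greendlinger}. Since $d(ru,w)<d(u,w)$, we have $r\notin K_Q$.
By \eqref{eq:full} and Lemma~\ref{lem:penetration}.(2), the geodesic $[1,q]$
does not reach depth $\sigma$ in $A$. It is therefore more than $2\delta$ from
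$[a,b]$. From the quadrilateral with corners $1,q,u,w$, we see that $[a,b]$ is
covered by the closed $2\delta$-neighborhoods of $[q,u]$ and $[1,w]$.

Neither neighborhood contains both $a$ and $b$. Indeed, if $a'$ and $b'$ are
within $2\delta$ of $a$ and $b$ respectively, then
\[
d(ra',b')<d(a',b')+8\delta-C<d(a',b'),
\]
so $a'$ and $b'$ do not lie on a common reduced geodesic. As $[a,b]$ is
connected, one of its points lies in both neighborhoods.

This forces $D>0$, for otherwise $[q,u]\subset[1,q]$. It also gives a point
$z\in[1,w]$ within $D+4\delta$ of both $q$ and $u$. Since $[1,w]$ is reduced,
\[
d(1,z)+d(z,w)=d(1,w)\le d(1,u)\le d(1,z)+D+4\delta .
\]
Hence $d(w,q)\le d(w,z)+d(z,q)\le2D+8\delta$.
\end{proof}

\subsection{Images and their intersections}

\begin{proof}[Proof of Proposition~\ref{prop:step}.(2) and (3)]
After conjugating, we may assume $Q\in\QQ_0$. For $k\in K\cap Q$, apply
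Lemma~\ref{lem:reduced} with $w=1$ and $u_0=k$. This gives $k\in K_Q$, and
proves (2).

Given $q\in Q$, let $w\in Kq$ be closest to $1$. Then $d(1,w)$ is at most the
word length of $\bar q$ in $\bar V$, and $w\in Q$ by Lemma~\ref{lem:reduced}.
The points of $V$ along $[1,w]$ are within $\sigma_0$ of $Q$, and consecutive
ones are at most $L$ apart. So $w$ is a product of at most $d(1,w)$ elements of
the finite set $\{x\in Q: d(1,x)\le L+2\sigma_0\}$. Thus $\bar Q$ is
undistorted in $\bar V$, which proves (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}.(4)]
First let $P,Q\in\QQ$. Given an element of $\bar P\cap\bar Q$, choose a
preimage closest to $1$. By Lemma~\ref{lem:reduced}, it lies in both $P$ and
$Q$. Thus
\begin{equation}\label{eq:intersection}
\bar P\cap\bar Q=\overline{P\cap Q}\qquad\text{for } P,Q\in\QQ .
\end{equation}

In general, after conjugating, we must consider an infinite group
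$I=\bar P\cap\bar g\bar Q\bar g^{-1}$ with $P,Q\in\QQ_0$ and $g\in V$. Put
$D'=2d(1,g)+8\delta$. For $\bar x\in I$, let $w$ be a preimage of
$\bar x\bar g$ closest to $1$. Then $Kw$ meets $Pg$, and $Kw^{-1}$ meets
$Qg^{-1}$. Applying Lemma~\ref{lem:reduced} to $[1,w]$ and to $[1,w^{-1}]$
gives
\[
d(w,P)\le D'\qquad\text{and}\qquad d(1,wQ)=d(w^{-1},Q)\le D'.
\]
So both endpoints of $[1,w]$ are within $D'$ of $P$, and both are within $D'$
of $wQ$.

Since $I$ is infinite, we can choose $\bar x$ so that $d(1,w)>2D'+4\delta+L$.
Then $[1,w]$ contains a point $z\in V$ that is more than $D'+2\delta$ from both
endpoints. By slimness of quadrilaterals, $z$ is within $2\delta$ of a geodesic
with endpoints in $P$. So $d(z,P)\le\sigma_0+2\delta$ by
Lemma~\ref{lem:penetration}.(1). Likewise $d(z,wQ)\le\sigma_0+2\delta$. Hence
$w\in PhQ$ for some $h$ with $d(1,h)\le2\sigma_0+4\delta$.

As $\bar w\in\bar P\bar g$, there is $p\in P$ with
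$\bar g\in\bar p\bar h\bar Q$. Therefore
$I=\bar p\,(\bar P\cap\bar h\bar Q\bar h^{-1})\,\bar p^{-1}$. Since
$hQh^{-1}\in\QQ$, equation~\eqref{eq:intersection} shows that $I$ is the image
of $R=p\,(P\cap hQh^{-1})\,p^{-1}$.
\end{proof}

\subsection{Lifting short cycles}

\begin{proof}[Proof of Proposition~\ref{prop:step}.(5)]
Choose one edge from each $V$-orbit of edges of $\Delta$. Call $x\in V$ a
\emph{mark} of the edge $x\epsilon$ whenever $\epsilon$ is a chosen edge. Every
edge has a mark, and marks are $V$-equivariant.

The marks of the edges incident with a vertex $y$ form finitely many cosets
$\stab(y)x$. So a geodesic joining two of them stays a bounded distance from a
geodesic with endpoints in $\stab(y)$. By Lemma~\ref{lem:penetration}.(2) and
\eqref{eq:full}, there is $\tau$, independent of $n$, with the following
property: if a geodesic joining two such marks reaches depth $\tau$ in a
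horoball $A$, then $K_A$ fixes $y$. The property is $V$-invariant, and there
are finitely many orbits of non-isolated vertices, so one $\tau$ serves for all
$y$. Increase $n$ so that Theorem~\ref{thm:greendlinger} holds with a constant
greater than $\tau+2\delta$.

Let $\bar\epsilon_1\cdots\bar\epsilon_\ell$ be a closed directed path in
$K\backslash\Delta$ with $\ell\le3$. Lift
$\bar\epsilon_1\cdots\bar\epsilon_\ell\bar\epsilon_1$ to a path
$\epsilon_1\cdots\epsilon_{\ell+1}$ in $\Delta$. Choose marks $x_j$ of
$\epsilon_j$ such that $(\epsilon_{\ell+1},x_{\ell+1})=k(\epsilon_1,x_1)$ for
some $k\in K$. Make all these choices so as to minimize $d(x_1,x_{\ell+1})$.

Suppose $k\ne1$. Apply Theorem~\ref{thm:greendlinger} to $[x_1,x_{\ell+1}]$,
obtaining $a$, $A$ and $r$. As $\ell\le3$, the point $a$ is within $2\delta$ of
some $[x_i,x_{i+1}]$ with $1\le i\le\ell$. That geodesic reaches depth $\tau$
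in $A$, so $r$ fixes the vertex between $\epsilon_i$ and $\epsilon_{i+1}$.
Applying $r$ to $\epsilon_1,\dots,\epsilon_i$ and to their marks gives another
allowed choice. But $d(rx_1,x_{\ell+1})<d(x_1,x_{\ell+1})$, a contradiction.
Hence $k=1$, and $\epsilon_1\cdots\epsilon_\ell$ is closed.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:compatible}]
We induct on the sum of the complexities of the $\PP_v$. If it is zero, then
every $V_v$ is finite and we take $N_v=1$. Otherwise choose a single $n$ for
which Proposition~\ref{prop:step} holds at every vertex, with
$n\ge[V_v:V_v^0]$ for all $v$. The resulting kernels satisfy $K_v\le V_v^0$.

Let $e$ join $v$ to $w$. The map $\alpha_e$ is an inclusion-preserving
bijection from the members of $\PP_v$ in $E_e$ to the members of $\PP_w$ in
$E_{\bar e}$. So it matches up the lowest ones, and
$\alpha_e(P^{[n]})=\alpha_e(P)^{[n]}$. By Proposition~\ref{prop:step}.(2), we
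have $\alpha_e(K_v\cap E_e)=K_w\cap E_{\bar e}$. Thus $\alpha_e$ descends to an
isomorphism $\bar E_e\to\bar E_{\bar e}$. We obtain a graph of word-hyperbolic,
virtually compact special groups $\bar V_v$.

Let $\bar\PP_v$ consist of the images of the members of $\PP_v$ and the finite
subgroups of $\bar V_v$. It is a closed family by
Proposition~\ref{prop:step}.(3) and (4). By (4) again, an infinite member
contained in $\bar E_e$ is the image of a member of $\PP_v$ contained in $E_e$.
So $\{\bar\PP_v\}$ is a closed system. The sum of the complexities has dropped,
because lowest members have finite images.

Each $K_v\backslash\Delta_v$ is a $\bar\PP_v$-graph. Apply the induction
hypothesis to these graphs and the subgroups $V_v^0/K_v$. Let $N_v$ be the
preimage in $V_v$ of the resulting subgroup of $\bar V_v$. Conclusions (1) and
(3) pull back. For (2), lift a short cycle from $N_v\backslash\Delta_v$ to
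$K_v\backslash\Delta_v$ by induction, and then to $\Delta_v$ by
Proposition~\ref{prop:step}.(5).
\end{proof}

\section{Specialness and finite stature}

We now return to the complex $X$ of Theorem~\ref{thm:main}, with $G=\pi_1X$.

\subsection{A criterion for specialness}
The result we need is \cite[Thm~5.2]{HaglundWiseCoxeter}, stated here in the
compact case.

\begin{thm}\label{thm:criterion}
A compact graph of special cube complexes is virtually special if every
attaching map $X_e\to X_v$ has the following properties:
\begin{enumerate}
\item it is injective;
\item it sends distinct hyperplanes into distinct hyperplanes;
\item it sends noncrossing hyperplanes into noncrossing hyperplanes;
\item if a $1$-cube of $X_v$ meets $X_e$ and its dual hyperplane crosses $X_e$,
then that $1$-cube lies in $X_e$.
\end{enumerate}
\end{thm}

\subsection{From finite stature to specialness}

\begin{prop}\label{prop:cover}
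If $G$ has finite stature, then $X$ has a finite cover $X'$ whose collared
vertex spaces satisfy conditions (1)--(3) of Proposition~\ref{prop:intro}.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:agol}, there is a finite index subgroup $V_v^0\le V_v$ such
that $V_v^0\backslash\widetilde X_v^+$ is special. Let $\Delta_v$ be the
\emph{crossing graph} of $\widetilde X_v^+$. Its vertices are the hyperplanes,
and its directed edges are the ordered pairs of crossing hyperplanes. This is a
$\PP_v$-graph for the closed system of Proposition~\ref{prop:system}. Let
$\{N_v\}$ be given by Theorem~\ref{thm:compatible}.

By conclusion (3) of that theorem, $G$ maps onto the fundamental group of a
graph of finite groups $V_v/N_v$. This group is virtually free, and each
$V_v/N_v$ embeds in it \cite{Serre}. Let $G'\le G$ be the preimage of a free
normal subgroup of finite index. Then $G'\cap V_v=N_v$. So every collared
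vertex space of $X'=G'\backslash\widetilde X$ is a copy of some
$Z=N_v\backslash\widetilde X_v^+$. The complex $Z$ is special because
$N_v\le V_v^0$.

Hyperplanes of $Z$ are the vertices of $N_v\backslash\Delta_v$. Let $H$ and
$H'$ be two that cross. Then $H\cap H'$ is a union of connected sets, one for
each edge from $H$ to $H'$, namely the image of the intersection of the
corresponding pair of lifts. If $\epsilon$ and $\epsilon'$ are two such edges,
then $\epsilon$ followed by the reverse of $\epsilon'$ is a cycle of length
two. A closed lift runs along an edge of $\Delta_v$ and back along its reverse,
so $\epsilon=\epsilon'$. Thus $H\cap H'$ is connected.

Finally, three pairwise crossing hyperplanes of $Z$ give a cycle of length
three. A closed lift gives three pairwise crossing hyperplanes of
$\widetilde X_v^+$, and these have a common point.
\end{proof}

\begin{thm}\label{thm:special}
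If $G$ has finite stature, then $X$ is virtually special.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:criterion} to the cover $X'$ of
Proposition~\ref{prop:cover}. Its vertex and edge spaces map by
local-isometries to collared vertex spaces, so they are special. Consider an
attaching map $X'_e\to X'_v$. Let $Z$ be the collared vertex space containing
$X'_v$, and let $F=X'_e\times\{\frac12\}$, which is a hyperplane of $Z$.

By (S1), applied to the $1$-cubes dual to $F$, the attaching map is injective
on $0$-cubes. Being a local-isometry, it is injective. This is (1). A
hyperplane of $Z$ that crosses $F$ meets it in a disjoint union of hyperplanes
of $F$. That intersection is connected, which gives (2). If two hyperplanes of
$Z$ cross each other and cross $F$, then they meet inside $F$. Together with
(2), this gives (3). Condition (4) is (S2), applied to the given $1$-cube and
an adjacent $1$-cube dual to $F$. Hence $X'$ is virtually special, and so is
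$X$.
\end{proof}

\subsection{From specialness to finite stature}
Hyperbolicity plays no role in this direction. Let $G'\le G$ have finite index,
with $X'=G'\backslash\widetilde X$ special. Pull the labels of $X'$ back to
$\widetilde X$, and call the hyperplanes of $X'$ \emph{colors}. Each $1$-cube
and each hyperplane of $\widetilde X$ then has a color.

For a $0$-cube $x$ and a set $S$ of colors, let $Y(x,S)$ be the set of
$0$-cubes joined to $x$ by a path with all colors in $S$. This set spans a
convex subcomplex, since a geodesic crosses only hyperplanes that are crossed
by every path with the same endpoints.

\begin{lem}\label{lem:colors}
Let $Y_1=Y(x_1,S_1)$ and $Y_2=Y(x_2,S_2)$, and let $Y$ be the set of points of
$Y_1$ closest to $Y_2$. Then $Y=Y(x,S)$ for some $x\in Y_1$ and
$S\subset S_1$. Moreover, $\stab_{G'}(Y)$ preserves $Y_2$.
\end{lem}

\begin{proof}
We may assume that $x_1$ and $x_2$ are the endpoints of a shortest path $\beta$
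from $Y_1$ to $Y_2$. Let $S$ consist of the colors in $S_1\cap S_2$ that cross
every color of $\beta$. Lemma~\ref{lem:bridge} gives $Y\subset Y(x_1,S)$.

Conversely, let $\gamma$ be a path from $x_1$ to some $y$, with colors in $S$.
By repeated use of (S2), the paths $\gamma$ and $\beta$ span a rectangle of
squares. The side opposite $\gamma$ starts at $x_2$ and has colors in $S_2$, so
its $0$-cubes lie in $Y_2$. The side opposite $\beta$ therefore runs from $y$
to $Y_2$, and it has the same labels as $\beta$. In particular $y\in Y$, so
$Y=Y(x_1,S)$.

If $g\in\stab_{G'}(Y)$, take $y=gx_1$. By (S1), the side opposite $\beta$ is
$g\beta$. Hence $gx_2\in Y_2$, and $gY_2=Y_2$.
\end{proof}

\begin{thm}\label{thm:stature}
If $X$ is virtually special, then $G$ has finite stature with respect to its
vertex groups.
\end{thm}

\begin{proof}
Let $S_0$ be the set of colors of the $1$-cubes in vertex spaces. The
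$0$-skeleton of each $\widetilde X_w$ has the form $Y(x,S_0)$. Fix a vertex $v$
of $T$, and let $P=\bigcap_{w\in\Sigma}G_w$, where $\Sigma$ is any set of
vertices containing $v$.

Among the $P$-invariant sets $Y=Y(x,S)$ with $x\in\widetilde X_v$ and
$S\subset S_0$, choose one with $S$ minimal. For $w\in\Sigma$, the set of
points of $Y$ closest to $\widetilde X_w$ is $P$-invariant. By
Lemma~\ref{lem:colors} and the minimality of $S$, this set is all of $Y$, and
so $\stab_{G'}(Y)\le G_w$. Therefore
\[
\stab_{G'}(Y)\le P\le\stab_G(Y).
\]
The outer groups differ by finite index, so each $Y$ allows only finitely many
$P$. There are finitely many colors, and $G'\cap G_v$ acts cocompactly on
$\widetilde X_v$. So the possible sets $Y$ lie in finitely many
$(G'\cap G_v)$-orbits. Hence the groups $P$ form finitely many $G_v$-conjugacy
classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
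Combine Theorems~\ref{thm:special} and~\ref{thm:stature}.
\end{proof}

\end{document}
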